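\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf A Short Proof of Global Existence for the One-dimensional Compressible Quantum Navier-Stokes Equations with Large Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Zhao proved that the one-dimensional quantum Navier-Stokes equations with pressure $\rho^\gamma$, $\gamma\geq\frac74$, have global strong solutions for large data when the Planck constant $\varepsilon$ does not exceed the viscosity constant $\nu$. These solutions stay uniformly away from vacuum and tend to equilibrium. We give a short, self-contained proof of this theorem. The entropy dissipation shows that the solution can be large only on a set of times of bounded measure, and two Gronwall estimates on that set exclude vacuum. Neither an $L^\infty$ estimate of the effective velocity nor a separate large-time stability analysis is needed. The argument works for every $\gamma\geq1$ and its constants do not depend on $\varepsilon$, so it also gives the vanishing dispersion limit.
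\end{abstract}

\section{Introduction}

In Eulerian coordinates, the density $\rho>0$ and the velocity $u$ of a viscous barotropic quantum fluid on the line obey
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\rho_\tau+(\rho u)_y=0,\\[1mm]
(\rho u)_\tau+(\rho u^2+\rho^\gamma)_y=2\nu(\rho u_y)_y+2\varepsilon^2\rho\left(\dfrac{(\sqrt\rho)_{yy}}{\sqrt\rho}\right)_y.
\end{array}\right.
\end{equation}
The parameters are the viscosity constant $\nu>0$, the Planck constant $\varepsilon>0$ and the adiabatic exponent $\gamma\geq1$. A kinetic derivation of the model is given in \cite{BM}.

Global weak solutions with large data were constructed in \cite{J10,AS,LV}. For strong solutions the difficulty is to exclude vacuum. In one dimension this was done for $\varepsilon=\nu$ by J\"ungel \cite{J11} and by Charve and Haspot \cite{CH}, and for $\varepsilon=0$ by Haspot \cite{H}. Chen and Zhao \cite{CZ} treated the range $0<\varepsilon\leq\nu$.

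In two and three dimensions, large strong solutions for $\varepsilon=\nu$ were recently obtained by Huang, Meng and Zhang \cite{HMZ}, using De Giorgi and Moser iterations. Gu, Huang and Lei \cite{GHL} allow far-field vacuum, again for $\varepsilon=\nu$, and use a maximum principle for a combination of the density and the effective velocity.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{CZ}. As there, we use the Lagrangian mass coordinate $x$ and the specific volume $v=1/\rho$, and study
\begin{equation}\label{qns}
\left\{\begin{array}{l}
v_t-u_x=0,\\[1mm]
u_t+(v^{-\gamma})_x=2\nu\left(\dfrac{u_x}{v^2}\right)_x+\varepsilon^2\left(-\dfrac{v_{xx}}{v^4}+\dfrac{2v_x^2}{v^5}\right)_x,
\end{array}\right.\qquad t>0,\ x\in\R,
\end{equation}
with
\begin{equation}\label{data}
(v,u)|_{t=0}=(v_0,u_0),\qquad (v_0,u_0)(\pm\infty)=(1,0).
\end{equation}

We write $\|\cdot\|$ for the norm of $L^2(\R)$, $\partial=\partial_x$, and $\|f\|_j^2=\sum_{i=0}^j\|\partial^if\|^2$. An integral without limits is taken over $x\in\R$. The measure of a set $E$ is $|E|$, its indicator function is $\mathbf 1_E$, and $s_+=\max\{s,0\}$. We also put
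\[
N_k^2=\|v_0-1\|_{k+1}^2+\|u_0\|_k^2 .
\]
Solutions of \eqref{qns} are understood in the class \eqref{class} below, on every finite time interval.

\begin{Theorem}\label{main}
Let $0<\varepsilon\leq\nu$, $\gamma\geq1$, and let $k\geq1$ be an integer. Assume that $N_k<\infty$ and $0<\underline V\leq v_0\leq\overline V$. Then \eqref{qns}--\eqref{data} has exactly one global solution. For all $t\geq0$ and $x\in\R$,
\begin{gather}
C_0^{-1}\leq v(t,x)\leq C_0,\label{vb}\\
\|v(t)-1\|_{k+1}^2+\|u(t)\|_k^2+\int_0^t\left(\|(v_x,u_x)\|_k^2+\varepsilon^2\|v_{xx}\|_k^2\right)d\tau\leq C_1N_k^2,\label{sob}
\end{gather}
and
\begin{equation}\label{decay}
\lim_{t\to\infty}\left\{\|(v-1,u)(t)\|_{L^\infty}+\|v_x(t)\|_k+\|u_x(t)\|_{k-1}\right\}=0.
\end{equation}
The constant $C_0$ depends only on $\nu,\gamma,\underline V,\overline V,N_1$, and $C_1$ only on $\nu,\gamma,\underline V,\overline V,k,N_k$.
\end{Theorem}

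Since these constants do not involve $\varepsilon$, we can let $\varepsilon$ tend to zero.

\begin{Theorem}\label{limit}
Fix data as in Theorem \ref{main}, and denote the solution by $(v^\varepsilon,u^\varepsilon)$. There is a global solution $(v^0,u^0)$ of \eqref{qns}--\eqref{data} with $\varepsilon=0$ such that
\begin{equation}\label{rate}
\|(v^\varepsilon-v^0,u^\varepsilon-u^0)(t)\|_{k-1}\leq C_2\,\varepsilon^2t^{1/2}e^{C_2t},\qquad t\geq0,
\end{equation}
where $C_2$ depends on the same quantities as $C_1$. The difference also tends to zero in $C([0,T];H^{k+1-s}\times H^{k-s})$ for all $T>0$ and $0<s\leq1$. The limit satisfies \eqref{vb} and \eqref{sob} with $\varepsilon=0$, and
\begin{equation}\label{decay0}
\lim_{t\to\infty}\left\{\|(v^0-1,u^0)(t)\|_{L^\infty}+\|(v^0_x,u^0_x)(t)\|_{k-1}\right\}=0.
\end{equation}
\end{Theorem}

\begin{Remark}
The two theorems compare with \cite{CZ} as follows.
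\begin{itemize}
\item[(1)] The case $k=1$, $\gamma\geq\frac74$ of Theorem \ref{main} gives all of \cite[Theorem 1.1]{CZ}. The estimate there contains $\int_0^t\|v_x\|_2^2\,d\tau$ and its constant may depend on $\varepsilon$, so it follows on multiplying \eqref{sob} by $\max\{1,\varepsilon^{-2}\}$.
\item[(2)] The case $k=4$ gives the classical solutions, uniform estimates and convergence rates of \cite[Theorems 1.2 and 1.3]{CZ}, without assuming that $\gamma\leq2$ or that $\varepsilon$ is small. There is one difference. For small $\varepsilon$, those two theorems state an upper bound for $v$ in terms of $N_0$. Ours is in terms of $N_1$, and we do not claim that refinement.
\end{itemize}
\end{Remark}

Let us explain where the proof becomes shorter. Like Haspot \cite{H}, Chen and Zhao first bound an effective velocity $\xi$ in $L^\infty$. For this they use a coercivity inequality of Germain and LeFloch, an $L^2_tL^\infty_x$ estimate of $u/v^{3/4}$, and $L^q$ estimates with $q\to\infty$. The resulting bound on $v$ grows with time. They remove the growth by a stability argument quoted from Chen and Li (see \cite[Lemma 2.10]{CZ}), and then repeat the higher-order estimates. Bounds uniform in $\varepsilon$ require a second proof. We replace these steps by three observations.

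\begin{itemize}
\item In the unknowns $u$ and $\rho_x$, one identity gives the energy estimates of every order. At order zero it is the average of the energy and the Bresch-Desjardins entropy \cite{BD}, that is, a $\kappa$-entropy in the sense of \cite{BDZ}.

\item Whenever the solution is large, the entropy dissipation is bounded below. Such times therefore form a set $B$ of bounded measure. We use truncated functionals that can grow only on $B$, so Gronwall's inequality gives bounds that are uniform in time from the start. A related use of the dissipation, to restart finite-time estimates, appears in \cite{HZ}.

\item To bound $v$, it is enough to control the integral of $e^{\theta\xi^2}$ over $\{v>2\}$ for some $\theta>0$. One convex test function gives this control.
\end{itemize}

The last step builds on several earlier ideas. The velocity $\xi$ is that of \cite{CZ}. We pair it with a second effective velocity, as Burtea and Haspot \cite{BH} do for other viscosity laws. The pressure is absorbed into the diffusion as in Mellet and Vasseur \cite{MV}. For $\varepsilon=\nu$ and finite times, Gaussian integrability appears in \cite{HMZ} as an $O(\sqrt q)$ bound on the $L^q$ norms, and is the starting point of a Moser iteration there. Here it goes directly into a logarithmic Gronwall inequality of Yudovich's type \cite{Y}.

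Theorem \ref{main} is proved in Section 2 and Theorem \ref{limit} in Section 3. The Appendix contains the routine proof of local existence.

\section{Global existence}

We work in the class
\begin{equation}\label{class}
X_k(T)=\left\{(v,u)\ \left|\ \begin{array}{l}
(v-1,u)\in C([0,T];H^{k+1}\times H^k),\quad \inf v>0,\\[1mm]
(v_x,u_x)\in L^2(0,T;H^{k+1}\times H^k)
\end{array}\right.\right\}.
\end{equation}
The hypotheses of Theorem \ref{main} are in force throughout.

\begin{Proposition}[Local existence]\label{local}
There is $t_0>0$, depending only on $\nu,\varepsilon,\gamma,k,\underline V,\overline V$ and an upper bound for $N_k$, such that \eqref{qns}--\eqref{data} has a solution in $X_k(t_0)$. For each $T>0$ there is at most one solution in $X_k(T)$.
\end{Proposition}

\begin{Proposition}[{\it A priori} estimates]\label{apriori}
Every solution in $X_k(T)$ satisfies \eqref{vb} and \eqref{sob} on $[0,T]$, with constants as in Theorem \ref{main}.
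\end{Proposition}

\subsection{{\it A priori} estimates}

Fix a solution in $X_k(T)$. The positive constants $C$ and $c$ depend only on $\nu,\gamma,\underline V,\overline V,N_1$, and from Lemma \ref{L5} onward also on $k$ and $N_k$. They never depend on $T$ or $\varepsilon$. We shall use the inequality $\|f\|_{L^\infty}^2\leq\|f\|\,\|f_x\|$.

Put
\[
\rho=\frac1v,\qquad r=\rho_x=-\frac{v_x}{v^2},\qquad P=\rho^\gamma,\qquad P'=\gamma\rho^{\gamma-1},
\]
so that $P_x=P'r$. Since $\rho_t=-\rho^2u_x$ and $\rho^2r_x=-v_{xx}/v^4+2v_x^2/v^5$, system \eqref{qns} gives
\begin{equation}\label{ur}
u_t+P_x=\big(\rho^2(2\nu u_x+\varepsilon^2r_x)\big)_x,\qquad r_t=-(\rho^2u_x)_x .
\end{equation}
In particular $u,r\in L^2(0,T;H^{k+1})\cap H^1(0,T;H^{k-1})$. This justifies the computations below for almost every $t$. Define
\[
Q(u,r)=\tfrac12(u+\nu r)^2+\tfrac12(\nu^2+\varepsilon^2)r^2,\qquad
Z=\begin{pmatrix}u\\ \varepsilon r\end{pmatrix},\qquad
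M=\begin{pmatrix}\nu&\varepsilon\\-\varepsilon&\nu\end{pmatrix}.
\]
The form $Q$ is comparable to $u^2+r^2$, with constants depending only on $\nu$, and $z\cdot Mz=\nu|z|^2$ for $z\in\R^2$.

\begin{Lemma}\label{L1}
For $0\leq j\leq k$,
\begin{equation}\label{id}
\frac{d}{dt}\int Q(\partial^ju,\partial^jr)+\int\partial^jZ_x\cdot M\partial^j(\rho^2Z_x)+\int\partial^j(u+\nu r)\,\partial^j(P'r)=0 .
\end{equation}
Moreover, with $\Phi(v)=\int_1^v(1-s^{-\gamma})\,ds\geq0$ and $D=\int(\rho^2|Z_x|^2+P'r^2)$,
\begin{equation}\label{en}
\int\big(\Phi(v)+u^2+r^2\big)(t)+\int_0^tD\,d\tau\leq CN_0^2,\qquad 0\leq t\leq T.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{ur}, $(u+\nu r)_t+P'r=(\rho^2(\nu u_x+\varepsilon^2r_x))_x$. Apply $\partial^j$ to this equation and to the equation for $r$. Test the first with $\partial^j(u+\nu r)$ and the second with $(\nu^2+\varepsilon^2)\partial^jr$, and add. Writing $(\alpha,\beta)=\partial^j(u_x,r_x)$ and $(\tilde\alpha,\tilde\beta)=\partial^j(\rho^2u_x,\rho^2r_x)$, the diffusion terms contribute the integral of
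\[
(\alpha+\nu\beta)(\nu\tilde\alpha+\varepsilon^2\tilde\beta)-(\nu^2+\varepsilon^2)\beta\tilde\alpha
=\nu(\alpha\tilde\alpha+\varepsilon^2\beta\tilde\beta)+\varepsilon^2(\alpha\tilde\beta-\beta\tilde\alpha).
\]
This proves \eqref{id}. Since $\frac{d}{dt}\int\Phi(v)=\int(1-P)u_x=\int uP'r$, the case $j=0$ reads $\frac d{dt}\int(\Phi+Q)+\nu D=0$, which gives \eqref{en}.
\end{proof}

Let $c_\pm=\nu\pm\sqrt{\nu^2-\varepsilon^2}$. Then $c_++c_-=2\nu$, $c_+c_-=\varepsilon^2$ and $0<c_-\leq\varepsilon\leq\nu\leq c_+$. By \eqref{ur}, the effective velocities
\[
\xi=u+c_+r,\qquad \eta=u+c_-r
\]
satisfy
\begin{equation}\label{eff}
\xi_t+P_x=c_-(\rho^2\xi_x)_x,\qquad \eta_t+P_x=c_+(\rho^2\eta_x)_x .
\end{equation}
We single out the points and the times at which the solution is far from equilibrium:
\begin{align*}
G(t)&=\{x\in\R:\ |\rho(t,x)-1|>\tfrac14\},\\
B&=\{t\in[0,T]:\ \|v(t)\|_{L^\infty}>2\ \text{ or }\ \|\eta(t)\|_{L^\infty}>1\}.
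\end{align*}

\begin{Lemma}\label{L2}
We have $|G(t)|\leq C$, $\rho\leq C$ and $|B|\leq C$.
\end{Lemma}

\begin{proof}
On $G$ we have $\Phi(v)\geq c$, so $|G|\leq C$ by \eqref{en}. Hence
\[
\rho\leq\tfrac54+\int_G|r|\leq\tfrac54+|G|^{1/2}\|r\|\leq C .
\]
By \eqref{en}, it remains to show that $D(t)\geq c$ for $t\in B$.

Suppose first that $\|v(t)\|_{L^\infty}>2$. Since $\rho\to1$ at infinity, there is an open interval $I\subset G$ on which $\frac12<\rho<\frac34$, and at whose ends $\rho$ takes the values $\frac12$ and $\frac34$. As $P'\geq c$ on $I$,
\[
\frac1{16}=\Big(\int_Ir\Big)^2\leq|G|\int_Ir^2\leq CD .
\]
In the remaining case, $\rho\geq\frac12$ everywhere and $\|\eta\|_{L^\infty}>1$. Since $|\eta_x|\leq|u_x|+\varepsilon|r_x|$, we get $1<\|\eta\|^2\|\eta_x\|^2\leq CD$.
\end{proof}

The next two lemmas exclude vacuum.

\begin{Lemma}\label{L3}
There is a constant $\theta\geq c$ such that $\displaystyle\int_{G(t)}e^{\theta\xi^2}\leq C$ for all $t\in[0,T]$.
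\end{Lemma}

\begin{proof}
Since $\rho\leq C$, $\gamma\geq1$ and $c_+\geq\nu$, there is a constant $A\leq C$ with $P^2/(c_+\rho^2)\leq A$. Let $K=1+\|\xi(0)\|_{L^\infty}+\|\eta(0)\|_{L^\infty}\leq C$, and set
\[
g(s)=(|s|-K)_+,\qquad \sigma(t)=1+4A\,|B\cap[0,t]|,\qquad F(t,s)=e^{g(s)^2/\sigma(t)}-1 .
\]
The function $F$ is nonincreasing in $t$, is convex in $s$, and vanishes for $|s|\leq K$. Its derivative $F_s$ is continuous and piecewise $C^1$ in $s$. We put $F_{ss}=0$ at $s=\pm K$, and omit the argument $t$. Consider
\[
m(t)=\int\big(F(\xi)+F(\eta)\big),\qquad m(0)=0 .
\]
The integrand has compact support in $x$, because $\xi,\eta\in C([0,T];H^1)$.

Since $\xi-\eta=(c_+-c_-)r$ and $P_x=P'r$, convexity gives
\[
P_xF_s(\xi)\geq P_xF_s(\eta).
\]
Test the equations \eqref{eff} with $F_s(\xi)$ and $F_s(\eta)$, and drop the nonpositive terms $F_t(\xi)$ and $-c_-\rho^2F_{ss}(\xi)\xi_x^2$. We obtain
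\begin{align*}
m'&\leq\int\Big(F_t(\eta)-2P_xF_s(\eta)-c_+\rho^2F_{ss}(\eta)\eta_x^2\Big)\\
&=\int\Big(F_t(\eta)+F_{ss}(\eta)\big(2P\eta_x-c_+\rho^2\eta_x^2\big)\Big)
\leq\int(F_t+AF_{ss})(\eta).
\end{align*}
If $t\notin B$, then $|\eta|\leq1\leq K$ and the last integrand vanishes. For almost every $t\in B$ we have $\sigma'=4A$, and then, for $|s|>K$,
\[
F_t+AF_{ss}=\Big(-\frac{4Ag^2}{\sigma^2}+\frac{4Ag^2}{\sigma^2}+\frac{2A}{\sigma}\Big)(F+1)\leq2A(F+1).
\]
As $|\{|\eta|>K\}|\leq\|\eta\|^2\leq C$, it follows that
\[
m'\leq C\,\mathbf 1_B\,(m+1).
\]
Hence $m\leq e^{C|B|}\leq C$. Take $\theta=1/(2\sigma(T))$, which is bounded below because $|B|\leq C$. Then $\theta\xi^2\leq K^2+g(\xi)^2/\sigma(t)$, and so $\int_Ge^{\theta\xi^2}\leq e^{K^2}(m+|G|)\leq C$.
\end{proof}

\begin{Lemma}\label{L4}
We have $v\leq C$ on $[0,T]\times\R$.
\end{Lemma}

\begin{proof}
Let $\Omega(t)=\{x:v(t,x)>2\}\subset G(t)$ and $Y(t)=e+\int(v-2)_+^4$. Since $|\Omega|\leq C$, $v_x=-v^2r$ and $\|r\|\leq C$,
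\begin{equation}\label{Y}
\int_\Omega v^4\leq CY,\qquad \|v\|_{L^\infty}\leq2+\int_\Omega v^2|r|\leq CY^{1/2}.
\end{equation}
We use $v_t=u_x$, integrate by parts, and note that $4c_+ru\leq(u+c_+r)^2=\xi^2$. This gives
\[
Y'=4\int(v-2)_+^3u_x=12\int(v-2)_+^2v^2\,ru\leq\frac3\nu\int_\Omega v^4\xi^2 .
\]
Now apply the inequality $yz\leq y\ln y+e^z$ with $y=v^4$ and $z=\theta\xi^2$. By \eqref{Y} and Lemma \ref{L3},
\[
\theta\int_\Omega v^4\xi^2\leq4\int_\Omega v^4\ln v+\int_\Omega e^{\theta\xi^2}\leq CY\ln Y .
\]
The set $\Omega(t)$ is empty for $t\notin B$. Therefore $(\ln\ln Y)'\leq C\,\mathbf 1_B$. Since $Y(0)\leq C$ and $|B|\leq C$, we get $Y\leq C$, and \eqref{Y} bounds $v$.
\end{proof}

With $v$ bounded above and below, identity \eqref{id} controls the derivatives.

\begin{Lemma}\label{L5}
Let $D_j=\|Z_x\|_j^2+\|r\|_j^2$. For $0\leq j\leq k$ and $t\in[0,T]$,
\begin{equation}\label{high}
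\|v(t)-1\|^2+\|(u,r)(t)\|_j^2+\int_0^tD_j\,d\tau\leq CN_k^2 .
\end{equation}
\end{Lemma}

\begin{proof}
By Lemmas \ref{L2} and \ref{L4}, $\Phi(v)\geq c(v-1)^2$ and $\rho^2,P'\geq c$. The case $j=0$ thus follows from \eqref{en}.

Let $j\geq1$ and assume \eqref{high} for $j-1$. Then $\|\rho-1\|_j\leq C$, so $\|f_x\|_{j-1}\leq C$ for $f=\rho^2$ and for $f=P'$. For these $f$, Leibniz' rule gives
\[
\|\partial^j(fh)-f\partial^jh\|\leq C\|f_x\|_{j-1}\sum_{i<j}\|\partial^ih\|_{L^\infty}\leq C\|h\|_{j-1}^{1/2}\|h\|_j^{1/2}.
\]
Use this in \eqref{id} with $(f,h)=(\rho^2,Z_x)$ and $(f,h)=(P',r)$. The pressure term containing $u$ is at most
\[
\|\partial^ju\|\,\|\partial^j(P'r)\|\leq CD_{j-1}^{1/2}D_j^{1/2}\leq CD_{j-1}^{1/4}D_j^{3/4}.
\]
We find
\[
\frac d{dt}\int Q(\partial^ju,\partial^jr)+\nu\int\big(\rho^2|\partial^jZ_x|^2+P'|\partial^jr|^2\big)\leq CD_{j-1}^{1/4}D_j^{3/4}.
\]
The second term on the left is at least $c(D_j-D_{j-1})$. By Young's inequality,
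\[
\frac d{dt}\int Q(\partial^ju,\partial^jr)+cD_j\leq CD_{j-1}.
\]
Integration in time gives \eqref{high} for $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Lemmas \ref{L2} and \ref{L4} give \eqref{vb}. By Lemma \ref{L5}, $\rho-1$ is bounded in $H^{k+1}$, and hence so is $v-1$. From $v_x=-v^2r$ we then get
\[
\|v_x\|_k\leq C\|r\|_k,\qquad \varepsilon^2\|v_{xx}\|_k^2\leq C\varepsilon^2\|r\|_{k+1}^2\leq CD_k .
\]
Thus \eqref{high} with $j=k$ implies \eqref{sob}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{apriori}, Proposition \ref{local} can be applied at any time of existence with the same step $t_0$. The solution is therefore global. It is unique and satisfies \eqref{vb} and \eqref{sob}.

For the large-time behavior, observe that for $j\geq0$,
\begin{equation}\label{fact}
f\in L^2(0,\infty;H^{j+1}),\quad f_t\in L^2(0,\infty;H^{j-1})\quad\Longrightarrow\quad\lim_{t\to\infty}\|f(t)\|_j=0 ,
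\end{equation}
because $\|f\|_j^2$ and its time derivative are then integrable. By \eqref{high} and \eqref{ur}, both $v_{xt}=u_{xx}$ and $u_t$ lie in $L^2(0,\infty;H^{k-1})$. In view of \eqref{sob}, we can apply \eqref{fact} to $v_x$ with $j=k$, and to $u_x$ with $j=k-1$. Finally,
\[
\|(v-1,u)\|_{L^\infty}^2\leq C\|(v_x,u_x)\|\to0 .
\]
This proves \eqref{decay} and Theorem \ref{main}.\qed

\section{The vanishing dispersion limit}

We prove Theorem \ref{limit} by showing that the solutions form a Cauchy family. Let $0<\delta\leq\varepsilon\leq\nu$ and $(V,U)=(v^\varepsilon-v^\delta,u^\varepsilon-u^\delta)$. Then
\[
V_t=U_x,\qquad U_t=\big(2\nu(\rho^\varepsilon)^2U_x+S\big)_x,\qquad (V,U)|_{t=0}=0,
\]
where
\[
S=2\nu\big((\rho^\varepsilon)^2-(\rho^\delta)^2\big)u^\delta_x-\big((\rho^\varepsilon)^\gamma-(\rho^\delta)^\gamma\big)+\varepsilon^2(\rho^\varepsilon)^2r^\varepsilon_x-\delta^2(\rho^\delta)^2r^\delta_x .
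\]
By \eqref{vb} and \eqref{sob}, the specific volumes and the densities are bounded in $W^{k,\infty}$, and $r_x^\varepsilon,r_x^\delta$ are bounded in $H^{k-1}$. Hence
\[
\|S\|_{k-1}\leq C\big(1+\|u^\delta_x\|_k\big)\|V\|_{k-1}+C\varepsilon^2 .
\]
Take the $H^{k-1}$ inner product of the two equations with $V$ and $U$. The terms in which a derivative falls on $(\rho^\varepsilon)^2$ are bounded by $C\|U\|_{k-1}\|U_x\|_{k-1}$. Thus
\[
\frac d{dt}\|(V,U)\|_{k-1}^2+c\|U_x\|_{k-1}^2\leq C\big(\|(V,U)\|_{k-1}+\|S\|_{k-1}\big)\|U_x\|_{k-1},
\]
and by Young's inequality,
\[
\frac d{dt}\|(V,U)\|_{k-1}^2\leq C\big(1+\|u_x^\delta\|_k^2\big)\|(V,U)\|_{k-1}^2+C\varepsilon^4 .
\]
Since $\int_0^\infty\|u_x^\delta\|_k^2\,dt\leq C$, Gronwall's inequality gives $\|(V,U)(t)\|_{k-1}^2\leq C\varepsilon^4te^{Ct}$.

So $(v^\varepsilon-1,u^\varepsilon)$ converges in $C([0,T];H^{k-1})$ for every $T$. Call the limit $(v^0-1,u^0)$. Letting $\delta\to0$ gives \eqref{rate}, and interpolation with \eqref{sob} gives convergence in $C([0,T];H^{k+1-s}\times H^{k-s})$.

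In particular, on $[0,T]\times\R$ we have $v^\varepsilon\to v^0$ uniformly, $u^\varepsilon_x\rightharpoonup u^0_x$ weakly in $L^2$, and $\varepsilon^2(\rho^\varepsilon)^2r^\varepsilon_x\to0$ in $L^2$. Hence $(v^0,u^0)$ solves \eqref{qns}--\eqref{data} with $\varepsilon=0$ and satisfies \eqref{vb}. It satisfies \eqref{sob} with $\varepsilon=0$ by weak lower semicontinuity. The equations then give $v^0_t,u^0_t\in L^2(0,\infty;H^{k-1})$. Applying \eqref{fact} to $v_x^0$ and $u_x^0$ with $j=k-1$, we obtain \eqref{decay0} as before.\qed

\section{Appendix: proof of Proposition \ref{local}}

In this section constants may depend on $\varepsilon$. For $T\leq1$ let
\[
\mathcal Y=L^2(0,T;H^{k+1})\cap H^1(0,T;H^{k-1})\cap C([0,T];H^k),
\]
with the sum of the three norms. Put $\rho_0=1/v_0$ and $L_0f=(\rho_0^2f_x)_x$.

\medskip
\noindent{\bf Step 1. The linear problem.}
The operator $L_0$ is self-adjoint and nonpositive on $L^2$, with domain $H^2$ and form domain $H^1$. Solving $(1-L_0)f=h$ for $f_{xx}$ shows that $1-L_0:H^{j+2}\to H^j$ is an isomorphism for $0\leq j\leq k-1$. Hence $(1-L_0)^{j/2}$ has domain $H^j$ for $0\leq j\leq k+1$. The norms are equivalent, with constants controlled by $k,\underline V,\overline V,N_k$.

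By the spectral theorem, each of the problems $f_t-c_\pm L_0f=h$, $f(0)=f_0$, with $f_0\in H^k$ and $h\in L^2(0,T;H^{k-1})$, has a unique solution in $\mathcal Y$. Testing with $(1-L_0)^kf$ gives
\begin{equation}\label{lin}
\|f\|_{\mathcal Y}\leq C_*\big(\|f_0\|_k+\|h\|_{L^2(0,T;H^{k-1})}\big),
\end{equation}
with $C_*$ independent of $T\leq1$. After enlarging $C_*$, the same holds for the system
\[
W_t-\Lambda L_0W=h,\qquad W=\begin{pmatrix}u\\ r\end{pmatrix},\qquad \Lambda=\begin{pmatrix}2\nu&\varepsilon^2\\-1&0\end{pmatrix}.
\]
Indeed, in the unknowns $\xi=u+c_+r$ and $r$ it is triangular:
\[
\xi_t-c_-L_0\xi=h_1+c_+h_2,\qquad r_t-c_+L_0r=h_2-L_0\xi .
\]

\noindent{\bf Step 2. The fixed point.}
We treat $u$ and $r$ as independent unknowns. Given $W$ with $\|W\|_{\mathcal Y}\leq R$, define $v=v_0+\int_0^tu_x\,d\tau$. For two such elements $W$ and $\tilde W$,
\[
\sup_t\|v-v_0\|_k\leq\sqrt T\,R,\qquad \sup_t\|v-\tilde v\|_k\leq\sqrt T\,\|W-\tilde W\|_{\mathcal Y}.
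\]
For small $T$ we thus have $\frac12\underline V\leq v\leq2\overline V$, and we set $\rho=1/v$. Consider the equation
\begin{equation}\label{fp}
W_t-\Lambda L_0W=\mathcal N(W):=\Lambda\big((\rho^2-\rho_0^2)W_x\big)_x-\begin{pmatrix}\gamma\rho^{\gamma-1}r\\0\end{pmatrix},\qquad W(0)=\begin{pmatrix}u_0\\ \rho_{0x}\end{pmatrix}.
\end{equation}
Since $H^k$ is an algebra,
\[
\|\mathcal N(W)\|_{L^2(0,T;H^{k-1})}\leq C_R\sqrt T,\qquad
\|\mathcal N(W)-\mathcal N(\tilde W)\|_{L^2(0,T;H^{k-1})}\leq C_R\sqrt T\,\|W-\tilde W\|_{\mathcal Y}.
\]
Choose $R\geq C_*\|(u_0,\rho_{0x})\|_k+1$, and then $T=t_0$ so small that also $C_*C_R\sqrt{t_0}\leq\frac12$. By \eqref{lin} and the contraction principle, \eqref{fp} has a unique solution in the ball of radius $R$.

The second component of \eqref{fp} reads $r_t=-(\rho^2u_x)_x=\rho_{xt}$. Since $r(0)=\rho_{0x}$, we have $r=\rho_x$. Therefore $(v,u)$ belongs to $X_k(t_0)$ and solves \eqref{qns}--\eqref{data}.

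Conversely, any solution in $X_k(T)$ yields a solution of \eqref{fp}. Given two of them, take $R$ larger than both norms. The contraction estimate shows that they agree for a short time. The same argument applies at the end of any interval on which they agree, so they agree on $[0,T]$.\qed

\end{document}
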